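# Robust unstable dimension variability in the bailout embedding map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bailout embedding of the standard map is a four-dimensional model of inertial particles in a planar incompressible flow. Unstable dimension variability (UDV) has been reported for it numerically, at one particle density and in a narrow interval of dissipation. We prove that it has UDV for every aerosol density and every dissipation, once the nonlinearity $K$ is large enough. The same holds for bubbles whenever the map has a bounded absorbing set. A single transitive set contains dense families of periodic orbits of unstable dimension one, two and three, which is the largest possible range. This set becomes dense in the global attractor as $K\to\infty$. It carries ergodic measures of positive entropy with a zero Lyapunov exponent, and shadowing fails on it after a time logarithmic in the error. The UDV persists under $C^1$ perturbations.

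## 1. Introduction

Particles of finite size and mass, such as dust in air or bubbles in water, do not follow the fluid that carries them. Bailout embedding maps [1,2] describe this detachment in discrete time. They depend on a mass ratio $\alpha$ and a dissipation parameter $\gamma$. Most of what is known about them comes from computed trajectories, so it matters whether these stay close to true ones.

One obstruction is unstable dimension variability, the presence in one transitive set of periodic orbits with different numbers of expanding directions [3,4]. If two such families are both dense, the set is called *hetero-chaotic* [5]. Thyagu and Gupte [6] reported UDV in the embedded standard map at $K=2$, $\alpha=0.8$ and $0.4052\le\gamma\le0.4068$, next to a crisis. Their evidence was that the largest Lyapunov exponent and its finite time approximations fluctuate about zero. Das and Gupte [7] later found numerical signs of UDV in the embedded ABC map. We know of no proof for either map.

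Rigorous results are available for maps designed for the purpose. Hetero-chaos has been proved for baker maps [5] and for certain torus maps [8]. Blenders, the usual mechanism of robust UDV, have been established in Hénon-like families [9,10]. A computer-assisted proof gives robust cycles between unstable dimensions one and two for a map of the 3-torus [11]. Robust cycles whose dimensions differ by two have been obtained by perturbing suitably chosen diffeomorphisms [12,13].

Here we treat the embedding map as it stands. For all aerosol parameters and all large $K$ we prove robust hetero-chaos with three unstable dimensions. The result is asymptotic in $K$ and does not decide the case $K=2$.

The difficulty is that the map has only one nonlinear kick, and a large kick creates only one strongly expanding direction. We obtain the other two from passages at distance $O(1/K)$ from a maximum of the kick. Our main step shows that such passages make a return map imitate *any* finite family of invertible affine maps in the two intermediate directions.

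Treating a large kick as a free control is the anti-integrable idea of Aubry and Abramovici [14]. Asymptotically dense invariant sets and returns near the critical lines appear in Duarte's work on the standard map [15]. The steering of curves in Section 4 is the blender mechanism of Bonatti and Díaz [16], in the covering form of [12,17].

## 2. The embedding map

Let $f(x)=(K/2\pi)\sin2\pi x$, and let $\{\cdot\}$ denote the fractional part. For $z=(x,y)$ the standard map is
$$M(z)=\big(\{x+y+f(x)\},\ \{y+f(x)\}\big).$$
Its bailout embedding is $z'=M(z)+\delta$, $\delta'=e^{-\gamma}[\alpha z'-M(z)]$. Aerosols have $\alpha<1$ and bubbles have $\alpha>1$. Put
$$b=e^{-\gamma},\qquad a=\alpha b,\qquad \varepsilon=b-a .$$
The embedding is then the map of $\mathbb R^4$ given by
$$F(z,\delta)=(w+\delta,\ a\delta-\varepsilon w),\qquad w=M(z). \tag{1}$$
It is analytic, with Jacobian determinant $b^2$, away from the *cuts*, where a component of $w$ vanishes. We use maximum norms throughout.

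If $a<1$, the box
$$\mathcal T=\{|\delta|\le(1-a)^{-1},\ |z|\le1+(1-a)^{-1}\}$$
is forward invariant and absorbs every trajectory. The *global attractor* $\mathcal A\subset\mathcal T$ is the union of all bounded two-sided trajectories. A *$d$-pseudotrajectory* is a sequence that obeys (1) with error at most $d$ at each step.

**Theorem.** *Let $\gamma>0$, $0<\alpha<e^\gamma$, $\alpha\ne1$ and $\theta>0$. There is $K_0$ such that, for every $K\ge K_0$, the map $F$ has a compact invariant set $\Lambda\subset\mathcal A$, disjoint from the cuts, with the following properties.*

*(a) $\Lambda$ has a dense trajectory. For each $k=1,2,3$, the hyperbolic periodic points of unstable dimension $k$ are dense in $\Lambda$.*

*(b) $\Lambda$ contains horseshoes of unstable dimension $1$, $2$ and $3$ for an iterate $F^N$. Any two of them are joined by heteroclinic orbits in both directions.*

*(c) For any sequence $(k_n)\in\{1,2,3\}^{\mathbb Z}$, some trajectory in $\Lambda$ carries an invariant splitting into four lines such that, over its $n$th block of $N$ iterates, exactly $k_n$ of the four finite time exponents are positive. For each of $j=2,3$, there is an ergodic measure on $\Lambda$ with positive entropy whose $j$th Lyapunov exponent is zero.*

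*(d) There are $r,L>0$ such that, for every small $d>0$, some $d$-pseudotrajectory in $\Lambda$ of length at most $L\ln(1/d)$ is not followed within distance $r$ by any true trajectory.*

*(e) Every point of $\mathcal A$ lies within $\theta$ of $\Lambda$.*

*Every map sufficiently $C^1$-close to $F$ on a suitable compact set disjoint from the cuts also has an invariant set with properties (a)–(d).*

Several features of this statement are sharp.

* **The unstable dimensions.** Dimension four is excluded by $b^2<1$. An orbit of dimension zero is a sink and cannot belong to an infinite transitive set.
* **The range of $\alpha$.** For $\alpha=1$, an orbit of period $n$ has multipliers $b^n,b^n,\mu,1/\mu$, so every hyperbolic periodic orbit has unstable dimension one. For $\alpha\ge e^\gamma$, positive components of $\delta$ never decrease, so there is no bounded absorbing set.
* **The time in (d).** Errors grow at most geometrically near $\Lambda$. Pseudotrajectories shorter than a small multiple of $\ln(1/d)$ are therefore always shadowed.

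From now on $0<a,b<1$ and $\varepsilon\neq0$.

A *controlled step* is (1) with $f(x)$ replaced by an arbitrary number $\Phi$. Choosing $\Phi$ mod 1 is the same as choosing $t=w^x\in[0,1)$, and then $w^y=\{t-x\}$. Controlled steps do not involve $K$, and they preserve $\mathcal T$. We call a step *regular* if $w\in(0,1)^2$, and a state *critical* if $\cos2\pi x=0$.

In a regular step, change $(x,y,\delta^x,\delta^y)$ by a small vector $(\xi,\upsilon,\chi^x,\chi^y)$, and change $\Phi$ by a small $\psi$. Then $w$ changes by exactly $(\xi+\upsilon+\psi,\ \upsilon+\psi)$. We describe the deviation by the linear coordinates $\xi$, $c=(p,q)^T$ and $s$, where
$$p=-\frac{\chi^x+\varepsilon\xi}{b\varepsilon},\qquad q=\frac{\chi^y-\chi^x}{\varepsilon},\qquad s=\frac{a(\xi-\upsilon)+\varepsilon q}{b}.$$
Substitution in (1) gives the exact equations
$$\xi'=(2-\varepsilon)\xi+\psi-s/\alpha-\ell c,\qquad c'=Dc+\xi\,\mathbf e,\qquad s'=\xi, \tag{2}$$
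with $D=\operatorname{diag}(b,a)$, $\mathbf e=(1,1)^T$ and the row vector $\ell=(b\varepsilon,\,-\varepsilon/a)$. We shall use the identities
$$\frac1\alpha+\ell\mathbf e=1+b\varepsilon,\qquad \nu:=\ell D^{-1}\mathbf e=\varepsilon(1-a^{-2})\ne0. \tag{3}$$

## 3. Critical passages and the return map

We shall see that two noncritical steps followed by a critical one act on small changes of $c$ through the matrix
$$B(\kappa)=(D+\kappa\,\mathbf e\ell)D^2,$$
where $\kappa$ can be adjusted. We first determine the products of these matrices.

**Lemma 1.** *Given finitely many invertible real $2\times2$ matrices, there is $J$ such that each of them is a product $B(\kappa_J)\cdots B(\kappa_1)$.*

*Proof.* By (3), $\Pi=\mathbf e\ell D^{-1}/\nu$ is a projection of rank one. All its entries are nonzero. Put $H=D^3$ and $\Pi_t=I+(t-1)\Pi$. Then $B(\kappa)=\Pi_tH$ with $t=1+\kappa\nu$.

In a basis along the range and kernel of $\Pi$ we have $\Pi_t=\operatorname{diag}(t,1)$. Neither of these lines is an eigenline of $H$, so $H_{12}H_{21}\ne0$ in this basis. The matrix $Q=\Pi_{t_1}H\,\Pi_{t_2}H$ has
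$$\det Q=t_1t_2(\det H)^2,\qquad \operatorname{tr}Q=t_1t_2H_{11}^2+(t_1+t_2)H_{12}H_{21}+H_{22}^2 .$$
The conditions $\det Q=-1$ and $\operatorname{tr}Q=0$ prescribe the sum and product of $t_1,t_2$. The product is negative, so real solutions exist. For these, $Q^2=I$.

Let $\mathcal G$ be the semigroup of invertible products whose number of factors is divisible by four. It contains $\Pi_t=\Pi_tQ^2$ for every $t\ne0$. The matrix $H$ is a single factor, and
$$H^{-1}=(\Pi_{t_1}H)(\Pi_{t_2}H)(\Pi_{t_1}H)\,\Pi_{t_2}$$
is a product of seven factors. Hence $H\mathcal GH^{-1}\subset\mathcal G$. Thus $\mathcal G$ contains the one-parameter groups generated by $H^j\Pi H^{-j}$ for $j=0,1,2$.

In the standard basis, conjugation by $H$ fixes the diagonal entries and multiplies the other two by $\alpha^{-3}$ and $\alpha^3$. Since $\alpha\ne1$, the span of the three generators contains both off-diagonal matrix units. It also contains $\Pi$, which has trace one. The Lie algebra they generate is therefore $\mathfrak{gl}_2(\mathbb R)$, and $\mathcal G$ contains every matrix of positive determinant.

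Since $\Pi_{-1}\in\mathcal G$, we get $\mathcal G=GL_2(\mathbb R)$. Inserting copies of $Q^2$ makes the lengths of the products equal. ∎

Next we build a closed controlled path with the required critical passages. We write $X_n,Y_n,W_n,\Phi_n$ for the values of $x,y,w,\Phi$ along it, and $C_n=\cos2\pi X_n$.

**Lemma 2.** *Given $\theta>0$, there is an integer $T$ with the following property. For every $J\ge1$ and $\sigma\in\mathbb R/\mathbb Z$ there is a closed path of $N=3J+T$ regular controlled steps such that:*

1. *At $n=2,5,\dots,3J-1$ we have $X_n\equiv1/4$ and $\Phi_n\equiv\sigma$ mod 1. All other states are noncritical.*
2. *At each critical time $n$, the number $(1+b\varepsilon)C_{n+1}/C_{n-1}$ is irrational.*
3. *The numbers $C_{3J+1}$, $(a+b)C_{3J+2}$ and $abC_{3J+3}$ are rationally independent.*
4. *For every $K$, each point of $\mathcal A$ is within $2\theta/3$ of the path.*

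*The path extends continuously to nearby values of $\sigma$ as a closed regular path satisfying 1.*

*Proof.* From any state, all but finitely many controls $t$ give a regular step to a noncritical state.

*Reaching a target.* Let $\Omega\subset\mathcal T$ be the set of endpoints of bounded controlled paths indexed by $n\le0$. It is independent of $K$ and contains $\mathcal A$. We claim that any point of $\Omega$ can be approached to any given accuracy, from every state of $\mathcal T$, in a number of steps independent of that state. The steps can be taken regular and with noncritical endpoints.

Let $t_n,x_n,w_n$ belong to a bounded path ending at the target. Start at time $-n_1$ from any state of $\mathcal T$, and apply controls $t_n+h_n<1$ with $h_n>0$. The variables $x,\delta^x$ respond linearly to these controls. For $n>-n_1$, the new path therefore satisfies
$$|\tilde x_n-x_n|=O\big(a^{n+n_1}+\max_{j<n}h_j\big).$$
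Fix a large $n_0$. Choose small $h_{-1}\gg h_{-2}\gg\dots\gg h_{-n_0}$, then a large $n_1$, and take the earlier $h_n$ much smaller still. For $-n_0\le n<0$ we can arrange
$$|\tilde x_n-x_n|<h_n,\qquad 2h_n<1-|w_n| .$$
Both components of $\tilde w_n-w_n$ then lie in $(0,2h_n)$. By (1), the endpoint is within $O(a^{n_0}+h_{-1})$ of the target. Each $h_n$ may vary in an interval, so irregular steps and critical states can be avoided. This proves the claim.

*Closing the path.* A constant control $t_*$ has an equilibrium $Z_*\in\Omega$, with $x_*=t_*(1-b)/(1-a)$. Since $t_*-x_*=\varepsilon t_*/(1-a)$, we can choose $t_*$ so that this equilibrium is regular and noncritical.

Near $Z_*$, equation (2) lets us prescribe four successive values $\xi_1,\dots,\xi_4$. The dependence of $(s_4,p_4,q_4)$ on $(\xi_3,\xi_2,\xi_1)$ is given by the Vandermonde matrix of the distinct numbers $0,b,a$. Every state close to $Z_*$ can therefore be brought exactly to $Z_*$ in four steps that stay close to it.

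We can now describe the last $T$ steps, starting from any state of $\mathcal T$. The first three secure property 3, which is possible because each new $X_n$ ranges over an interval. We then approach within $\theta/3$ each point of a finite $\theta/3$-net of $\Omega$. Finally we approach $Z_*$ and land on it. The total length $T$ is independent of the starting state, and hence of $J$ and $\sigma$.

*The critical passages.* Start from $Z_*$ and construct $J$ blocks of three steps. For the block with critical time $n$, choose $t=t_{n-2}$ freely. Take $t_{n-1}=\{1/4-\delta^x_{n-1}\}$, which gives $X_n\equiv1/4$, and then take $\Phi_n\equiv\sigma$.

All quantities in the block are piecewise affine in $t$, with finitely many pieces. Equation (1) gives these slopes:

| quantity | $W_{n-2}$ | $X_{n-1}$ | $W_{n-1}$ | $W_n$ | $X_{n+1}$ |
|---|---|---|---|---|---|
| slope | $(1,1)$ | $1$ | $(\varepsilon,\varepsilon-1)$ | $(-1,-1)$ | $-(1+b\varepsilon)$ |

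None vanishes. For all but finitely many $t$, the three steps are regular and $C_{n\pm1}\ne0$. On each piece, $C_{n+1}$ and $C_{n-1}$ are sinusoids in $t$ of different frequencies. Their ratio is nonconstant and analytic, so property 2 fails for only countably many $t$.

When $\sigma$ varies slightly, keep the freely chosen controls fixed and recompute the forced ones and the last four. They vary continuously because all steps are regular. ∎

We now pass from controlled paths to true trajectories. The branches of the return map are given in cross form: the strongly expanding coordinate $u$ is specified at the end of the return rather than at its start.

**Proposition 3.** *Let $c\mapsto A_ic+\tau_i$ be finitely many invertible affine maps of $\mathbb R^2$, and let $R,\eta,\theta>0$. For every sufficiently large $K$ there are an integer $N$, affine coordinates $(u,c,s)$ on $\mathbb R^4$, and $C^1$ maps $\Psi_i$ on $\mathcal B=[-1,1]\times[-R,R]^2\times[-1,1]$ such that:*

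1. *If $\Psi_i(u',c,s)=(u,c',s')$, then $F^N(u,c,s)=(u',c',s')$.*
2. *The map $\Psi_i-(0,\,A_ic+\tau_i,\,0)$ has supremum norm and Lipschitz constant less than $\eta$.*
3. *The compact sets $V_i$ of starting points $(u,c,s)$ in 1 are pairwise disjoint, and $F^N$ is a diffeomorphism from a neighbourhood of their union onto its image.*
4. *The first $N$ iterates of any point of $V_i$ avoid the cuts and pass within $\theta$ of every point of $\mathcal A$.*

*Proof.* It suffices to show that every sequence $K\to\infty$ has a subsequence along which the conclusion eventually holds. We may therefore assume that $\sigma_K=K/2\pi$ mod 1 converges to some $\sigma$.

Take $T$ from Lemma 2. Then take $J$ from Lemma 1, applied to the matrices $D^{-T}A_i$. Use the path of Lemma 2 for $(J,\sigma)$, continued to $\sigma_K$. The numbers $C_n$ below are its limiting cosines at $\sigma$. Fix real representatives of the $\Phi_n$ by $Y_n+\Phi_n=W^y_n$.

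*The rescaled equations.* We seek trajectories whose deviation from the path at time $n$ is $(\xi,c,s)=(u_n,c_n,u_{n-1})/K$, with $u_n,c_n$ bounded. By (2) and regularity, such a sequence is a trajectory of $F$ for large $K$ provided that $c_{n+1}=Dc_n+u_n\mathbf e$ and
$$K\big[f(X_n+u_n/K)-\Phi_n-m_n\big]=u_{n+1}-(2-\varepsilon)u_n+u_{n-1}/\alpha+\ell c_n \tag{4}$$
for some integers $m_n$. These are $N$ equations for $u_0,\dots,u_{N-1}$, with parameters $(u_N,c_0,u_{-1})$.

At a noncritical time put $m_n=\lfloor f(X_n)-\Phi_n\rfloor+j_n$, where the *digit* $j_n\in\mathbb Z$ is independent of $K$. Along a further subsequence, each $\{f(X_n)-\Phi_n\}$ converges to some $\beta_n$. Divided by $K$, equation (4) tends to
$$C_nu_n=j_n-\beta_n. \tag{5}$$

At a critical time put $m_n=K/2\pi-\Phi_n$, which is an integer by Lemma 2. The left side of (4) becomes $(K^2/2\pi)[\cos(2\pi u_n/K)-1]$, which tends to $-\pi u_n^2$. Set $h(u)=(2-\varepsilon)u-\pi u^2$. Using (3), the limiting equation is
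$$h(u_n)=u_{n+1}+u_{n-1}/\alpha+\ell c_n=u_{n+1}+(1+b\varepsilon)u_{n-1}+\ell Dc_{n-1}. \tag{6}$$
Both limits hold in $C^1$ on bounded sets.

*The linear parts.* In the limiting system, the noncritical $u_n$ are constants fixed by the digits. At a simple root of (6),
$$dc_{n+1}=(D+\kappa\,\mathbf e\ell)\,dc_n,\qquad \kappa=1/h'(u_n).$$
Every nonzero $\kappa$ corresponds to some value of $u_n$.

Fix $i$ and set $c_0=0$. Choose nonzero $\kappa_1,\dots,\kappa_J$ for which $D^TB(\kappa_J)\cdots B(\kappa_1)$ is as close to $A_i$ as desired. Now treat the critical times in increasing order. As $j_{n-1}$ and $j_{n+1}$ vary, the right side of (6) ranges over a translate of
$$C_{n+1}^{-1}\,\mathbb Z+(1+b\varepsilon)\,C_{n-1}^{-1}\,\mathbb Z .$$
This set is dense by property 2 of Lemma 2. We can therefore give (6) a simple root for which $1/h'(u_n)$ is arbitrarily close to the chosen $\kappa$. Different critical times use different digits. Set the remaining digits to zero for the moment.

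Continuing these roots in $c_0$ gives an analytic map $c_N=g_i(c_0)$ near the origin, with $Dg_i(0)$ as close to $A_i$ as desired. Choose one small $\rho>0$ such that, for all $i$, the map $[g_i(\rho c)-g_i(0)]/\rho$ is within $\eta/4$ of $A_ic$ in $C^1$ on $|c|\le R$.

*The translations.* No critical time follows the three times $n=3J+1,3J+2,3J+3$. Changing their digits therefore only adds to $g_i$ an integer combination of the vectors $\mathbf v_n=D^{N-1-n}\mathbf e/C_n$. These vectors span $\mathbb R^2$, and the Cayley–Hamilton theorem gives
$$C_{3J+1}\mathbf v_{3J+1}-(a+b)C_{3J+2}\mathbf v_{3J+2}+ab\,C_{3J+3}\mathbf v_{3J+3}=0 .$$
By property 3 of Lemma 2, no nonzero linear functional takes integer values on all three vectors. By Kronecker's theorem they generate a dense subgroup of $\mathbb R^2$.

Choose these digits so that $|g_i(0)/\rho-\tau_i|<\eta/4$. There are infinitely many choices, so we can give different indices $i$ different digit strings.

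*Return to finite $K$.* For each $i$ we have a solution of (5)–(6) on $|c_0|\le\rho R$. It does not depend on $u_N$ or $u_{-1}$, and its entries $u_0,u_{N-1}$ are constants. Choose $U$ so that all these constants are smaller than $\eta U/2$ in modulus.

List the noncritical unknowns first, and then the critical ones in order of time. The Jacobian of (5)–(6) is triangular, with nonzero diagonal entries $C_n$ and $h'(u_n)$. By the implicit function theorem, (4) has a solution for large $K$ on the compact set $|u_N|,|u_{-1}|\le U$, $|c_0|\le\rho R$. This solution converges in $C^1$ to the limiting one.

Since the path is closed, we can use the same coordinates at both ends:
$$\Psi_i(u_N/U,\ c_0/\rho,\ u_{-1}/U)=(u_0/U,\ c_N/\rho,\ u_{N-1}/U).$$
This gives 1 and 2. The trajectories stay within $O(1/K)$ of the path, which gives 4.

The integers $m_n=\lfloor y_n+f(x_n)\rfloor$ are determined by the starting point, so the $V_i$ are disjoint. Finally, $F(z,\delta)$ determines $(w,\delta)$, and hence $z$ mod 1. Thus $F$ is injective on every set of diameter less than one, and 3 follows. ∎

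Differentiating the identity in 1 with respect to $u'$ shows that $\partial u'/\partial u\ne0$ on $V_i$. By the implicit function theorem and compactness, properties 1–3 survive small $C^1$ perturbations of $F$ near $\bigcup_i\bigcup_{n<N}F^n(V_i)$. We use only these three properties to prove (a)–(d), so the persistence statement of the theorem will follow.

## 4. Presence of UDV

Apply Proposition 3 with $R=50$ to the maps $c\mapsto A_kc+\tau$, where
$$A_1=\operatorname{diag}(\tfrac12,\tfrac14),\qquad A_2=\operatorname{diag}(2,\tfrac12),\qquad A_3=\operatorname{diag}(4,2),$$
and $\tau\in(\mathbb Z/1000)^2$ with $|\tau|\le10$. We call $i=(k,\tau)$ a *symbol of type $k$*. Put $\omega=1/1000$ and $G=F^N$. The number $\eta$ is a sufficiently small absolute constant, and the constants in $O(\eta)$ are absolute.

A *chain* is a $G$-trajectory $P_n=(u_n,c_n,s_n)$ with $P_n\in V_{i_n}$ for some symbols $i_n$. The index $n$ now counts returns. Let $\Sigma$ be the compact set of points of two-sided chains with $|c_n|\le1$ for all $n$. On $\Sigma$ we have $|u|,|s|\le\eta$, so $\Sigma$ lies in the interior of $\bigcup V_i$.

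### 4.1 Four invariant directions

Let $v=(v_1,\dots,v_4)$ be a tangent vector, or the difference of two points of one $V_i$. Let $v'$ be the corresponding vector after applying $G$. Write the matrix of this symbol as $\operatorname{diag}(\mu_2,\mu_3)$. Proposition 3 gives
$$|v_1|,\ \ |v_2'-\mu_2v_2|,\ \ |v_3'-\mu_3v_3|,\ \ |v_4'|\ \le\ \eta\max(|v_1'|,|v_2|,|v_3|,|v_4|). \tag{7}$$

For $j=1,2,3$ and $\omega\le t\le1/\omega$, define
$$\|v\|_j=\max_{l\le j}|v_l|,\qquad \mathcal C_j(t)=\{v:\ \max_{l>j}|v_l|\le t\|v\|_j\}.$$
For $v\in\mathcal C_j(t)$, the maximum in (7) is at most $\|v'\|_j+\|v\|_j/\omega$. Consequently
$$\|v'\|_1\ge\frac{\|v\|_1}{2\eta}\quad(j=1),\qquad \|v'\|_j\ge(\mu_j-O(\eta))\|v\|_j\quad(j=2,3). \tag{8}$$
The components $v'_l$ with $l>j$ are bounded by $\mu_{j+1}t\|v\|_j+O(\eta)\|v'\|_j$, where $\mu_4=0$. Since $\mu_3\le\mu_2/2$, it follows that
$$v\in\mathcal C_j(t)\ \Longrightarrow\ v'\in\mathcal C_j(2t/3). \tag{9}$$

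A strictly invariant cone field on a compact invariant set yields a dominated splitting of the corresponding dimension. Hence (9) gives a continuous dominated splitting into lines $E_1\oplus\dots\oplus E_4$ over $\Sigma$, with $E_j$ within slope $\omega$ of the $j$th axis. By (7) and (8), the four stretching factors are
$$\ge\frac1{2\eta},\qquad \mu_2+O(\eta),\qquad \mu_3+O(\eta),\qquad \le\eta. \tag{10}$$
Thus a return of type $k$ expands exactly $E_1,\dots,E_k$ and contracts the other lines.

### 4.2 Steering and horseshoes

A *$u$-curve* is the graph of an $\omega$-Lipschitz map $u\mapsto(c,s)$ on $[-1,1]$, with $|s|\le1$. An *$s$-curve* is defined by exchanging $u$ and $s$. The *core* is the region $|c|\le1/50$.

Let $\mathcal W$ be a $u$-curve in $|c|\le2$. For each $u'\in[-1,1]$, the first component of $\Psi_i$ gives a contraction equation for the point of $\mathcal W\cap V_i$ whose image has first coordinate $u'$. So $G(\mathcal W\cap V_i)$ is a graph over $[-1,1]$, and it is a $u$-curve by (9).

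Similarly, let $\mathcal W$ be an $s$-curve in $|c|\le2$. For each $s\in[-1,1]$, multiplying the middle equation of the cross form by $A_k^{-1}$ gives a contraction equation for $(c,s')$. Its domain is preserved because $4(2+10+\eta)<50$. So $V_i\cap G^{-1}\mathcal W$ is a graph over $[-1,1]$, and it is an $s$-curve by (9) with $j=3$, $t=1/\omega$.

In these operations $G$ at least doubles distances along $u$-curves, and at least halves them along $s$-curves.

The coordinate $c$ varies by at most $2\omega$ along either kind of curve. Let $c_*$ be one of its values. Choose $\tau$ nearest to $-A_kc_*$ for a $u$-curve, and nearest to $c_*$ for an $s$-curve. This gives:

**Steering property.** *For each type $k$, every $u$-curve in $|c|\le2$ has an image of type $k$ in the core. Every $s$-curve in $|c|\le2$ has a preimage of type $k$ in the core.*

Call a symbol *central* if $|\tau|\le0.11$. Any symbol that joins two points of the core is central.

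Fix a two-sided sequence of central symbols of type $k$. In the chain equations, solve each expanding component of $c$ for its earlier value. This expresses $P_n$ as a function of $P_{n-1},P_n,P_{n+1}$ with Lipschitz constant at most $\frac12+\eta<\frac23$. The resulting operator preserves the set of sequences with $|u_n|,|s_n|\le1$ and $|c_n|\le1/4$. Hence there is exactly one chain in this set with the given symbols.

The same estimate applies to any two chains that share their symbols, all of type $k$, for $-m\le n<m$. It gives
$$|P_0-\tilde P_0|=O\big((2/3)^m\big). \tag{11}$$
The chains just constructed therefore form a set $\Gamma_k$ on which $G$ is conjugate to a full shift. By (10), $\Gamma_k$ is a horseshoe of unstable dimension $k$. By (11), a chain whose symbols are eventually central of type $k$, in either time direction, approaches an orbit of $\Gamma_k$ in that direction.

### 4.3 Dense periodic orbits

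Call a two-sided chain *good* if $|c_n|<1$ for all $n$ and $\limsup_{|n|\to\infty}|c_n|<1/2$. Let $\Lambda_0\subset\Sigma$ be the closure of the set of points of good chains, and put
$$\Lambda=\bigcup_{n=0}^{N-1}F^n(\Lambda_0).$$
This compact invariant set contains the three horseshoes. By Proposition 3 it avoids the cuts and satisfies (e).

**Lemma 4.** *Let $(P_n)$ be a good chain and let $k\in\{1,2,3\}$. There are good chains passing arbitrarily close to $P_0$ whose symbols are central of type $k$ for all large $|n|$.*

*Proof.* Take $m$ so large that $|c_n|<1/2$ for $|n|\ge m/2$.

Pull the straight $s$-curve through $P_m$ back to time $-m$, using the symbols of the given chain. Continue backwards by steering into the core with type $k$. The images of these curves at time $m$ are nested nonempty compact sets. A common point gives a chain $(P'_n)_{n\le m}$ which lies in the core for $n<-m$. For $|n|\le m$,
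$$|P'_n-P_n|\le2^{1-(m+n)},\qquad |c'_n-c_n|\le\omega\,2^{1-(m+n)}.$$

Next take $m'>m$. Push the straight $u$-curve through $P'_{-m'}$ forward to time $m$, using the symbols of $P'$. Continue forwards by steering into the core with type $k$. Nested preimages give a chain $(P''_n)_{n\ge-m'}$ which lies in the core for $n>m$. For $-m'\le n\le m$,
$$|P''_n-P'_n|\le2^{1-(m-n)},\qquad |c''_n-c'_n|\le\omega\,2^{1-(m-n)}.$$

Letting $m'\to\infty$ along a subsequence gives a two-sided chain with the same bounds. Its symbols are central of type $k$ for large $|n|$, and $|P''_0-P_0|\le2^{2-m}$.

It remains to check that this chain is good. For $|n|>m$ we have $|c''_n|\le1/50+2\omega$. For $m/2\le|n|\le m$ we have $|c''_n|<1/2+4\omega$. For $|n|<m/2$ we have $|c''_n-c_n|\le2^{2-m/2}$, which is smaller than $1-\sup_n|c_n|$ when $m$ is large. ∎

*Proof of (a).* Fix $k$ and two nonempty relatively open subsets of $\Lambda_0$. Lemma 4 gives a good chain through each of them that approaches $\Gamma_k$ in both time directions. The union $\mathcal H$ of $\Gamma_k$ and these two orbits is compact and invariant. All but finitely many of its points have type $k$. By (10), it is hyperbolic of unstable dimension $k$.

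We use the shadowing lemma [18]. Every sufficiently accurate two-sided pseudotrajectory in a compact hyperbolic set is followed, as closely as desired, by a unique true trajectory. If the former is periodic, the latter is a hyperbolic periodic orbit of the same unstable dimension.

Since $\Gamma_k$ is transitive, $\mathcal H$ contains arbitrarily accurate periodic pseudotrajectories passing through $\Gamma_k$ and through the chosen points of both open sets. Take one, and let $\mathcal O\subset\Sigma$ be the periodic orbit that shadows it.

To see that $\mathcal O\subset\Lambda_0$, consider the pseudotrajectory that arrives along an orbit of $\Gamma_k$, runs $2l$ times around the loop, and leaves along an orbit of $\Gamma_k$. It is shadowed by a good chain. As $l\to\infty$, the middle points of these chains converge to $\mathcal O$, by uniqueness of shadowing. Hence $\mathcal O\subset\Lambda_0$.

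Thus any two nonempty open subsets of $\Lambda_0$ are visited by one periodic orbit of unstable dimension $k$. This proves both density and topological transitivity, and Baire's theorem gives a dense trajectory. These properties pass from $(G,\Lambda_0)$ to $(F,\Lambda)$. ∎

### 4.4 Lyapunov exponents

*Proof of (b) and (c).* Given $(k_n)$, start with a $u$-curve in the core at time $-m$ and steer it forwards with the prescribed types. Take a point in the nested preimages, and let $m\to\infty$ along a subsequence. We obtain a two-sided chain in the core with types $(k_n)$. It is good, and (10) gives the first assertion of (c).

Taking type $k$ for $n<0$ and type $k'$ for $n\ge0$ gives a heteroclinic orbit from $\Gamma_k$ to $\Gamma_{k'}$. This proves (b).

For the zero exponents we use a criterion of Bochi, Bonatti and Díaz [19, Theorem 4]. Let $g$ be a continuous map of a metric space, and let $\varphi$ be continuous on a compact subset $\mathcal K$. Suppose that nonempty families $\mathfrak F^+$ and $\mathfrak F^-$ of compact subsets of $\mathcal K$ satisfy:

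* $\pm\varphi$ is bounded below by a positive constant on the members of $\mathfrak F^\pm$;
* each member has a compact subset mapped onto a member of $\mathfrak F^+$, and one mapped onto a member of $\mathfrak F^-$;
* $g$ expands distances on each member by a uniform factor greater than one.

Then a compact forward invariant subset of $\mathcal K$ carries an ergodic measure of positive entropy for which $\varphi$ has mean zero.

Let $g$ be a continuous extension of $G|_{\bigcup V_i}$ to $\mathbb R^4$. Let $\mathcal K$ be the part of the core lying in the sets $V_i$ of types 1 and 3. The members of the families are the sets $\mathcal W\cap V_i$, where $\mathcal W$ is a $u$-curve in the core whose image under the symbol $i$ is also in the core. We take $i$ of type 3 for $\mathfrak F^+$ and of type 1 for $\mathfrak F^-$.

Fix $j\in\{2,3\}$. By (10) and the Tietze theorem, $\ln\|DG|_{E_j}\|$ extends from $\Sigma\cap\mathcal K$ to a continuous $\varphi$ on $\mathcal K$ that is at least $1/2$ on type 3 and at most $-1/2$ on type 1. The other two hypotheses follow from the steering property and the expansion of $u$-curves.

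The resulting invariant measure is carried by two-sided chains in the core, and hence by $\Lambda_0$. Its $j$th exponent is zero. Averaging its first $N$ images under $F$ gives the required ergodic measure for $F$. ∎

### 4.5 Breakdown of shadowing

The obstruction is the one described in [4]: an error made in a contracting direction cannot be corrected if that direction later expands.

*Proof of (d).* Let $(P_n)$ be a chain in the core with type 1 for $n<m$ and type 3 for $n\ge m$. Its translations satisfy $|\tau_n|<0.04$ for $n<m$.

Let $(\tilde P_n)$ be a chain in $\Gamma_1$ with the same symbols for $n<m$, except that $\tau_{-m-1}$ is increased by $(1/20,0)$. The altered symbol is still central. For each of the two chains, with its own translations,
$$c_{-m}=\sum_{l\ge0}A_1^l\,\tau_{-m-1-l}+O(\eta).$$
Together with (11), this gives
$$\tilde P_{-m}-P_{-m}=(0,\tfrac1{20},0,0)+O(\eta),\qquad |\tilde P_0-P_0|=O\big((2/3)^m\big).$$

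Consider the sequence
$$\tilde P_{-m},\dots,\tilde P_{-1},\ P_0,\dots,P_{9m}.$$
After inserting the intermediate iterates of $F$, it is a pseudotrajectory in $\Lambda$ of length $10mN$. It has a single error, of size $O((2/3)^m)$.

Choose $r_0<1/200$ so that the $r_0$-neighbourhood of $\Sigma\cap V_i$ lies in $V_i$ for every $i$. Suppose a true trajectory $(P_n^*)$ follows the sequence within $r_0$. It then has the same symbols as $(P_n)$ for $-m\le n<9m$.

The difference $v=P^*_{-m}-P_{-m}$ lies in $\mathcal C_3(1)$ and has $\|v\|_3\ge1/25$. By (9), the later differences remain in this cone. By (8), their size $\|\cdot\|_3$ is multiplied by at least $1/5$ at each return of type 1, and by at least $3/2$ at each return of type 3. Therefore
$$|P^*_{9m}-P_{9m}|\ \ge\ \tfrac1{25}\,5^{-2m}\,(3/2)^{8m}\ >\ \tfrac1{25}\ >\ r_0,$$
a contradiction.

Returning to the original coordinates changes distances by bounded factors independent of $m$. Taking $m$ proportional to $\ln(1/d)$ proves (d) and completes the proof of the theorem. ∎

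## 5. Conclusion

UDV in the embedded standard map is not confined to a narrow window near a crisis. Within the range where the map has a bounded absorbing set, any density mismatch produces it at every dissipation, provided the kick is strong enough. All three possible unstable dimensions occur densely in one transitive set, which comes arbitrarily close to every point of the global attractor as $K$ grows. On this set the largest exponent stays positive, while the second and third change sign.

The proof uses compactness and gives no numerical value of $K_0$, and the shadowing distance $r$ depends on $K$. We have not shown that $\Lambda$ attracts a set of positive volume. The behaviour of typical trajectories at $K=2$, including the crisis exponent measured in [6], is not settled here.
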